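\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\bR}{\mathbf{R}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\epsilon}
\newcommand{\dis}{\mathbf{d}}
\newcommand{\Tr}{\operatorname{trace}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\MKd}{\operatorname{dist_{MK,2}}}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{remark}
\newtheorem{Rmk}[Thm]{Remark}

\begin{document}

\title[A short proof of a uniform perturbation estimate]
{A short proof of the Golse--Paul estimate for time dependent
quantum perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Golse and Paul which
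compares, uniformly in the Planck constant, two quantum evolutions whose
potentials differ by a Lipschitz function of size $\eps$. The proof
consists of a Gronwall inequality along one classical trajectory and a
rotation of variables. It uses neither optimal transport nor
pseudodifferential calculus. It works for a stronger distance and improves
the rate $\sqrt\eps+\sqrt\hbar$ to $\eps+\sqrt\hbar$, so that the classical
limit stays within the optimal distance $O(\eps)$ of the unperturbed
trajectory. Mixed states are also covered.
\end{abstract}


\maketitle
\tableofcontents

\section{Introduction}\label{intro}

A small additional force moves a classical particle only slightly in finite
time. To prove this by Gronwall's lemma, one needs the original force to be
Lipschitz continuous, but the additional force need only be bounded. Since
Ehrenfest \cite{E}, and in rigorous form since Hepp \cite{He} and Hagedorn
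\cite{Ha}, narrow wave packets have been known to follow classical
trajectories. One therefore expects them to have the same stability,
however small the Planck constant is.

Hilbert space estimates miss this. For Hamiltonians $\cH_0$ and
$\cH_\eps=\cH_0+\eps U$, Duhamel's formula gives
\begin{equation}\label{duhamel}
\|e^{-it\cH_\eps/\hbar}-e^{-it\cH_0/\hbar}\|
\le\frac{\eps|t|}{\hbar}\|U\|_\infty,
\end{equation}
which says nothing when $\hbar\ll\eps$. Golse and Paul
\cite[Theorem 2.1]{GP} showed that, for a weak distance $\dis$ and an
initial wave packet of width $O(\sqrt\hbar)$, the two evolutions satisfy
$\dis^2\le C(t)\eps+D(t)\hbar$.\footnote{Statement numbers and the
definition of $\dis$ are those of the arXiv version of \cite{GP}.}

Their proof, the only one we know of, propagates a coupling of the two
states. It estimates the quantum Monge--Kantorovich pseudometric of
\cite{GMP} with the help of energy conservation. It then returns to $\dis$
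through comparison theorems from \cite{GMP,GJP}, which involve Husimi
functions, Wigner functions and the Calder\'on--Vaillancourt theorem.

\medskip
We replace this chain by two facts, both proved from scratch in Section
\ref{proofmain}:
\begin{itemize}
\item[--] both wave functions stay localized near the same point of phase
space, which moves along the unperturbed classical flow
(Lemma \ref{lemloc});
\item[--] two wave functions localized near the same point give nearly the
same expectation to every Lipschitz observable (Lemma \ref{lemrot}).
\end{itemize}

Both ideas have precedents. For $\eps=0$, the first lemma is essentially
the classical--quantum estimate of \cite{GP17} with a Dirac mass on the
classical side. Comparing two quantum evolutions through classical ones is
the strategy of \cite{GJP}; see also \cite{CH25} for an Egorov theorem in
Wasserstein distance. The proof of the second lemma adapts the rotation
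argument of Maurey and Pisier for Gaussian vectors \cite{P}. On wave
functions this rotation is the beam splitter of quantum optics, whose
action on Lipschitz observables was studied by Gao and Rouz\'e
\cite[Section 6]{GR}. Distances dual to such observables appear in
\cite{GR,KR}, and Cotler and Hern\'andez \cite[Theorem 1]{CH26} compare
them with Wasserstein distances between Husimi functions, which is close in
spirit to our second lemma. Our contribution is the observation that these
two short computations suffice for the theorem of \cite{GP}, and strengthen
it.

The result for pure states is stated in Section \ref{results}, together
with a remark on the normalization of $\dis$. Sections \ref{appclass} and
\ref{resultmix} deal with the classical limit and with mixed states. The
proof of the main theorem needs only Section \ref{results} and the first
three proofs of Section \ref{proofmain}.

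\section{Main result}\label{results}

Let $\fH=L^2(\bR^d)$, with inner product $(\cdot,\cdot)$ linear in the
second argument. Set $P=-i\hbar\nabla_x$ and
$Z=(Z_1,\dots,Z_{2d})=(x,P)$. For $\lambda,\mu,\eps\in[0,1]$, let
$$
\cH_\eps:=\tfrac12|P|^2+\tfrac\lambda2|x|^2+\mu V(x)+\eps U(x),
$$
with real potentials $V\in C^{1,1}(\bR^d)$ and $U\in W^{1,\infty}(\bR^d)$.
As in \cite{GP}, whose constants involve $\|V\|_\infty$, the potential $V$
is bounded, and hence so is $\nabla V$. The operator $\cH_\eps$ is a
bounded perturbation of $\frac12(|P|^2+\lambda|x|^2)$, so it is
self-adjoint with core $C_c^\infty(\bR^d)$. We write $\Phi^t$ for the flow
of the unperturbed equations
\begin{equation}\label{flow}
\dot q=p,\qquad\dot p=-\lambda q-\mu\nabla V(q),
\end{equation}
and we set
$$
\Lambda:=1-\lambda+\mu\Lip(\nabla V),\qquad
\kappa(t):=\int_0^{|t|}e^{\Lambda s/2}ds\le\frac{e^{\Lambda|t|}-1}{\Lambda}.
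$$
The last quotient means $|t|$ when $\Lambda=0$.

Let $\Sigma:=\{\psi\in\fH:\ Z\psi\in\fH^{2d}\}$, with the graph norm. For a
unit vector $\psi\in\Sigma$, the spread about a point $z\in\bR^{2d}$ and
the standard deviation are
$$
m(\psi,z):=\Big(\sum_{j=1}^{2d}\|(Z_j-z_j)\psi\|^2\Big)^{1/2},
\qquad\Delta(\psi):=m\big(\psi,(\psi,Z\psi)\big).
$$

Write $\cD_AF=\frac1{i\hbar}[A,F]$, with commutators taken as forms on the
Schwartz space $\cS(\bR^d)$. Let $\|\cdot\|$ be the operator norm and
$\|\cdot\|_1$ the trace norm. The distance between density operators used
in \cite{GP} is
$$
\dis(R,S):=\sup\Big\{|\Tr(F(R-S))|:\
\max_{|\alpha|,|\beta|\le2[d/4]+3}\|\cD_P^\alpha\cD_x^\beta F\|_1\le1\Big\}.
$$
We allow many more test observables, and define
$$
\dis_\infty(R,S):=\sup\Big\{|\Tr(F(R-S))|:\
\|F\|\le1,\ \max_{1\le j\le2d}\|\cD_{Z_j}F\|\le1\Big\}.
$$
Since $\|\cdot\|\le\|\cdot\|_1$,
\begin{equation}\label{compare}
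\dis(R,S)\le\dis_\infty(R,S)\le\|R-S\|_1\le2.
\end{equation}
As an argument of these distances, a unit vector $\psi$ stands for
$|\psi\rangle\langle\psi|$.

\begin{Thm}\label{main1}
Let $\psi^{in}\in\Sigma$ be a unit vector and let
$\psi_\eps(t)=e^{-it\cH_\eps/\hbar}\psi^{in}$. For all $t\in\bR$,
\begin{equation}\label{linear}
\dis_\infty(\psi_0(t),\psi_\eps(t))\le\sqrt{2d}\,
\Big(2e^{\Lambda|t|/2}\Delta(\psi^{in})+\eps\kappa(t)\|\nabla U\|_\infty\Big).
\end{equation}
In particular, if $\Delta(\psi^{in})\le K\sqrt\hbar$, then
\begin{equation}\label{square}
\dis(\psi_0(t),\psi_\eps(t))^2\le\dis_\infty(\psi_0(t),\psi_\eps(t))^2
\le C(t)\eps+D(t)\hbar,
\end{equation}
where
$$
C(t)=4\sqrt{2d}\,\|\nabla U\|_\infty\frac{e^{\Lambda|t|}-1}{\Lambda},
\qquad D(t)=8dK^2e^{\Lambda|t|}.
$$
\end{Thm}

The Planck constant can then be eliminated from the bound.

\begin{Cor}\label{main2}
If $\Delta(\psi^{in})\le K\sqrt\hbar$, then
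$\dis_\infty(\psi_0(t),\psi_\eps(t))\le E(t)\eps^{1/3}$, where
$$
E(t)=\big(2|t|\,\|U\|_\infty D(t)\big)^{1/3}
+\sqrt{2d}\,\kappa(t)\|\nabla U\|_\infty.
$$
\end{Cor}

\begin{Rmk}
Inequality \eqref{square} contains Theorem 2.1 of \cite{GP}, with the same
dependence on time. Here $C(t)$ no longer depends on the energy of
$\psi^{in}$, on $\|V\|_\infty$ or on $\|U\|_\infty$, and $\psi^{in}$ need
not belong to $H^2$. Squaring \eqref{linear} also gives a bound of order
$\eps^2+\hbar$.
\end{Rmk}

There is a reason, beyond generality, for working with $\dis_\infty$. For
$z=(q,p)$, consider the coherent state
$\varphi_z(x)=(\pi\hbar)^{-d/4}e^{ip\cdot x/\hbar}e^{-|x-q|^2/2\hbar}$,
which has $\Delta(\varphi_z)=\sqrt{d\hbar}$. The following is proved in
Section \ref{proofprop}.

\begin{Prop}\label{propnorm}
For all density operators $R,S$ and all $z,z'\in\bR^{2d}$,
$$
\dis(R,S)\le2\pi\hbar\,\|R-S\|_1,\qquad
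\dis_\infty(\varphi_z,\varphi_{z'})\ge
2e^{-\hbar/4}\Big|\sin\frac{|z-z'|}2\Big|.
$$
\end{Prop}

Thus, with the unscaled trace norm in its definition, $\dis$ has diameter
at most $4\pi\hbar$. This alone gives a bound of the form \eqref{square}
for $\dis$ when $\hbar\le1$. It also shows that the lower bound in
\cite[Proposition 2.4]{GP} requires a different normalization. By contrast,
$\dis_\infty$ still separates nearby points of phase space as $\hbar\to0$.
Our proof of Theorem \ref{main1} makes no use of Proposition
\ref{propnorm}.

\section{Applications to the classical limit}\label{appclass}

For a density operator with spectral decomposition
$R=\sum_kr_k|u_k\rangle\langle u_k|$, $r_k>0$, put
$$
m(R,z)^2:=\sum_kr_k\,m(u_k,z)^2\in[0,\infty],\qquad
\Delta(R):=\min_zm(R,z).
$$
If $R(x,y)$ is its integral kernel, its Wigner and Husimi functions are
$$
W_\hbar[R](q,p)=\int_{\bR^d}e^{-ip\cdot y}
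R(q+\tfrac\hbar2y,q-\tfrac\hbar2y)\frac{dy}{(2\pi)^d},
\qquad\widetilde W_\hbar[R]=G_\hbar*W_\hbar[R],
$$
where $G_\hbar(z)=(\pi\hbar)^{-d}e^{-|z|^2/\hbar}$ is the Wigner function
of $\varphi_0$. We use three standard facts \cite{LP}. The function
$\widetilde W_\hbar[R]$ is a probability density. For any family of density
operators, the Wigner and Husimi functions have the same limit points in
$\cS'(\bR^{2d})$ as $\hbar\to0$. The marginals of $W_\hbar[R]$ are the
position and momentum densities of $R$, whence
\begin{equation}\label{husimi}
\int_{\bR^{2d}}|\zeta-z|^2\,\widetilde W_\hbar[R](\zeta)d\zeta
=m(R,z)^2+d\hbar.
\end{equation}

From now on,
$R_\eps(t):=e^{-it\cH_\eps/\hbar}R^{in}e^{it\cH_\eps/\hbar}$. The next
result reduces the radius $O(\sqrt\eps)$ of \cite[Theorem 3.1]{GP} to
$O(\eps)$.

\begin{Thm}\label{main3}
Suppose that, along a sequence $\hbar\to0$, one has $\Delta(R^{in})\to0$
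and $W_\hbar[R^{in}]\to W^{in}$ in $\cS'$, where $W^{in}$ is a probability
measure. Then $W^{in}=\delta_{z^{in}}$ for some $z^{in}\in\bR^{2d}$. For
fixed $t$ and $\eps$, the family $\widetilde W_\hbar[R_\eps(t)]$ is tight,
and every limit point $W$ of $W_\hbar[R_\eps(t)]$ is a probability measure
whose quadratic Wasserstein distance to $\Phi^t\#W^{in}$ satisfies
$$
\MKd(W,\Phi^t\#W^{in})
=\Big(\int|\zeta-\Phi^t(z^{in})|^2W(d\zeta)\Big)^{1/2}
\le\eps\kappa(t)\|\nabla U\|_\infty.
$$
\end{Thm}

\begin{proof}
Let $z_\hbar$ minimize $m(R^{in},\cdot)$. By \eqref{husimi}, the second
moment of $\widetilde W_\hbar[R^{in}]$ about $z_\hbar$ tends to $0$. Since
these densities converge to a probability measure, $z_\hbar$ converges to
some $z^{in}$, $W^{in}=\delta_{z^{in}}$, and $m(R^{in},z^{in})\to0$.

Apply Lemma \ref{lemloc} below to each eigenvector of $R^{in}$ with
positive eigenvalue. Minkowski's inequality gives
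$$
m(R_\eps(t),\Phi^t(z^{in}))\le
e^{\Lambda|t|/2}m(R^{in},z^{in})+\eps\kappa(t)\|\nabla U\|_\infty.
$$
By \eqref{husimi} this implies tightness. The stated bound follows because
second moments are lower semicontinuous under weak convergence.
\end{proof}

The order $\eps$ is optimal. Take $\lambda=\mu=0$, $U(x)=\sin x_1$ and
$z^{in}=0$, so that $\Phi^t(z^{in})=0$. Since $U$ is smooth, the theorem
also applies with $\eps U$ as the unperturbed potential and no
perturbation. Hence $W$ is the Dirac mass at the solution of $\dot q=p$,
$\dot p=-\eps\nabla U(q)$ starting from $0$, for which
$p_1(t)=-\eps t+o(\eps)$.

\section{The case of mixed states}\label{resultmix}

Inequality \eqref{linear} extends to mixtures by convexity. To measure how
well a density operator $R$ is approximated by a mixture of narrow wave
packets, set
$$
\sigma(R):=\inf\Big\{
\Big\|R-\int|u_\omega\rangle\langle u_\omega|\,\nu(d\omega)\Big\|_1
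+\sqrt{2d}\int\Delta(u_\omega)\,\nu(d\omega)\Big\}.
$$
The infimum is over probability measures $\nu$ and measurable families of
unit vectors $u_\omega\in\Sigma$.

\begin{Thm}\label{main1mix}
For every density operator $R^{in}$ and all $t\in\bR$,
\begin{equation}\label{linearmix}
\dis_\infty(R_0(t),R_\eps(t))\le
2e^{\Lambda|t|/2}\sigma(R^{in})+\sqrt{2d}\,\eps\kappa(t)\|\nabla U\|_\infty.
\end{equation}
Moreover, $\sigma(R^{in})=O(\sqrt\hbar)$ in each of the following cases:
\begin{itemize}
\item[(a)] $\Delta(R^{in})=O(\sqrt\hbar)$;
\item[(b)] $R^{in}$ is a T\"oplitz operator, that is,
$R^{in}=\int|\varphi_z\rangle\langle\varphi_z|\,\nu(dz)$ for a probability
measure $\nu$ on $\bR^{2d}$;
\item[(c)] $\max_j\|\cD_{Z_j}R^{in}\|_1=O(1)$.
\end{itemize}
\end{Thm}

\begin{Cor}\label{main2mix}
If $\sigma(R^{in})\le K\sqrt{2d\hbar}$, then \eqref{square} and Corollary
\ref{main2} hold for $R_0(t)$ and $R_\eps(t)$, with the same constants.
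With no assumption on the density operator $R^{in}$,
\begin{equation}\label{allstates}
\begin{aligned}
\dis(R_0(t),R_\eps(t))&\le4\pi\|U\|_\infty|t|\,\eps,\\
\dis(R_0(t),R_\eps(t))^2&\le
8\pi\|U\|_\infty\frac{e^{\Lambda|t|}-1}{\Lambda}\,\eps.
\end{aligned}
\end{equation}
\end{Cor}

Theorem 4.1 of \cite{GP} concerns $\dis$ and assumes one of five hypotheses
(i)--(v). All five cases follow from \eqref{allstates}, which does rely on
Proposition \ref{propnorm}.

For the stronger distance $\dis_\infty$, our cases (a) and (b) are
hypotheses (i) and (iv). By the Leibniz rule, (c) holds whenever the
operators $\cD_{Z_j}\sqrt{R^{in}}$ are bounded in Hilbert--Schmidt norm
uniformly in $\hbar$. This follows from (iii) by summing the squares of the
matrix elements. It follows from (ii), when the majorant there is square
integrable, by Plancherel's theorem. We make no claim about $\dis_\infty$
under (v).

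\section{Proof of Theorems \ref{main1} and \ref{main1mix}}\label{proofmain}

\begin{Lem}\label{lemloc}
Let $\psi^{in}\in\Sigma$ be a unit vector. For all $z\in\bR^{2d}$,
$\eps\in[0,1]$ and $t\in\bR$, one has $\psi_\eps(t)\in\Sigma$ and
$$
m(\psi_\eps(t),\Phi^t(z))\le
e^{\Lambda|t|/2}m(\psi^{in},z)+\eps\kappa(t)\|\nabla U\|_\infty.
$$
\end{Lem}

\begin{proof}
The unitary group generated by $\frac12(|P|^2+\lambda|x|^2)$ transforms $Z$
linearly, so it is strongly continuous on $\Sigma$. Multiplication by
$\mu V+\eps U\in W^{1,\infty}$ is bounded on $\Sigma$. The Dyson series
therefore converges in $\Sigma$, and $\psi:=\psi_\eps\in C(\bR;\Sigma)$.

Write $(q,p)=\Phi^t(z)$ and define $a,b,r\in C(\bR;\fH^d)$ by
$$
a=(x-q)\psi,\qquad b=(P-p)\psi,\qquad
r=\big(\mu\nabla V(x)-\mu\nabla V(q)+\eps\nabla U(x)\big)\psi.
$$
Then $\|r\|\le\mu\Lip(\nabla V)\|a\|+\eps\|\nabla U\|_\infty$. We have
$[x,\cH_\eps]=i\hbar P$ and
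$[P,\cH_\eps]=-i\hbar(\lambda x+\mu\nabla V+\eps\nabla U)$. Together with
\eqref{flow}, this gives, in the sense of distributions,
$$
\partial_ta+\tfrac i\hbar\cH_\eps a=b,\qquad
\partial_tb+\tfrac i\hbar\cH_\eps b=-\lambda a-r.
$$
The right-hand sides are continuous in $\fH^d$ and $C_c^\infty$ is a core
for $\cH_\eps$, so Duhamel's formula applies. Thus $e^{it\cH_\eps/\hbar}a$
and $e^{it\cH_\eps/\hbar}b$ are $C^1$, with derivatives
$e^{it\cH_\eps/\hbar}b$ and $-e^{it\cH_\eps/\hbar}(\lambda a+r)$. By
unitarity, $m^2:=\|a\|^2+\|b\|^2$ is $C^1$ and
\begin{align*}
\Big|\frac{d}{dt}m^2\Big|
&=2\big|(1-\lambda)\Re(a,b)-\Re(r,b)\big|\\
&\le2\Lambda\|a\|\|b\|+2\eps\|\nabla U\|_\infty\|b\|
\le\Lambda m^2+2\eps\|\nabla U\|_\infty m.
\end{align*}
Since $a\ne0$, we may divide by $2m$ and get
$|\dot m|\le\frac\Lambda2m+\eps\|\nabla U\|_\infty$. Gronwall's lemma gives
the result.
\end{proof}

We shall use the unitary phase-space translations
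$T_z=e^{i(p\cdot x-q\cdot P)/\hbar}$, $z=(q,p)$, which satisfy
$T_z^*ZT_z=Z+z$.

\begin{Lem}\label{lemrot}
For all unit vectors $\psi,\phi\in\Sigma$ and all $z\in\bR^{2d}$,
$$
\dis_\infty(\psi,\phi)\le\sqrt{2d}\,\big(m(\psi,z)+m(\phi,z)\big).
$$
\end{Lem}

\begin{proof}
Let $F$ be bounded, with $\|\cD_{Z_j}F\|\le1$ for all $j$. Replacing
$\psi,\phi,F$ by $T_z^*\psi$, $T_z^*\phi$, $T_z^*FT_z$, we may assume
$z=0$. By density in $\Sigma$, we may assume $\psi,\phi\in\cS(\bR^d)$. For
$0\le\theta\le\frac\pi2$, define a unit vector of $L^2(\bR^{2d})$ by
$$
\Psi_\theta(x,y)=\psi(u)\phi(v),\qquad
u=x\cos\theta-y\sin\theta,\quad v=x\sin\theta+y\cos\theta,
$$
and put $g(\theta)=(\Psi_\theta,(F\otimes I)\Psi_\theta)$. Then
$g(0)=(\psi,F\psi)$ and $g(\frac\pi2)=(\phi,F\phi)$.

We have
$\partial_\theta\Psi_\theta=(x\cdot\nabla_y-y\cdot\nabla_x)\Psi_\theta
=\frac i\hbar L\Psi_\theta$, where
$L=\sum_{j=1}^d(x_j\otimes P_j-P_j\otimes x_j)$. Therefore
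$$
g'(\theta)=\frac1{i\hbar}(\Psi_\theta,[L,F\otimes I]\Psi_\theta)
=\sum_{j=1}^d\big(\Psi_\theta,
(\cD_{x_j}F\otimes P_j-\cD_{P_j}F\otimes x_j)\Psi_\theta\big),
$$
and so
$$
|g'(\theta)|\le\sum_{j=1}^{2d}\|(I\otimes Z_j)\Psi_\theta\|.
$$
Since $y=-u\sin\theta+v\cos\theta$ and
$\nabla_y=-\sin\theta\,\nabla_u+\cos\theta\,\nabla_v$,
$$
(I\otimes Z_j)\Psi_\theta
=-\sin\theta\,(Z_j\psi)(u)\,\phi(v)+\cos\theta\,\psi(u)\,(Z_j\phi)(v).
$$
The norm of this vector is at most
$\sin\theta\,\|Z_j\psi\|+\cos\theta\,\|Z_j\phi\|$. Integrating in $\theta$
and using the Cauchy--Schwarz inequality, we obtain
\[
|(\psi,F\psi)-(\phi,F\phi)|\le\sum_{j=1}^{2d}\big(\|Z_j\psi\|+\|Z_j\phi\|\big)
\le\sqrt{2d}\,\big(m(\psi,0)+m(\phi,0)\big).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Let $z=(\psi^{in},Z\psi^{in})$, so that $m(\psi^{in},z)=\Delta(\psi^{in})$.
Apply Lemma \ref{lemrot} to $\psi_0(t)$ and $\psi_\eps(t)$ at the point
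$\Phi^t(z)$, and bound the two spreads by Lemma \ref{lemloc}. This is
\eqref{linear}.

Now let $\Delta(\psi^{in})\le K\sqrt\hbar$, and let $\delta$ be the
left-hand side of \eqref{linear}. Then
\begin{equation}\label{AB}
\delta\le A+B,\qquad A:=\sqrt{D(t)\hbar},\qquad
B:=\sqrt{2d}\,\eps\kappa(t)\|\nabla U\|_\infty.
\end{equation}
Since $\delta\le2$, we have
$\delta^2\le\delta A+2B\le\frac12\delta^2+\frac12A^2+2B$. Hence
$\delta^2\le A^2+4B\le D(t)\hbar+C(t)\eps$. With \eqref{compare}, this
proves \eqref{square}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1mix}]
Let $S^{in}=\int|u_\omega\rangle\langle u_\omega|\,\nu(d\omega)$, with
evolutions $S_0(t)$ and $S_\eps(t)$. Both evolutions preserve the trace
norm, so \eqref{compare} gives
$$
\dis_\infty(R_0(t),R_\eps(t))\le
2\|R^{in}-S^{in}\|_1+\dis_\infty(S_0(t),S_\eps(t)).
$$
Bound the last term by applying \eqref{linear} to each $u_\omega$ and
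integrating against $\nu$. Taking the infimum proves \eqref{linearmix}.

Write $R=R^{in}$. In case (a), the spectral decomposition satisfies
$$
\sum_kr_k\Delta(u_k)\le\sum_kr_k\,m(u_k,z)\le m(R,z)
$$
for every $z$, so that $\sigma(R)\le\sqrt{2d}\,\Delta(R)$. In case (b),
$\Delta(\varphi_z)=\sqrt{d\hbar}$ gives $\sigma(R)\le d\sqrt{2\hbar}$.

In case (c), let $M=\max_j\|\cD_{Z_j}R\|_1$ and
$$
S:=\int|\varphi_z\rangle\langle\varphi_z|\,\widetilde W_\hbar[R](z)dz
=\int T_wRT_w^*\,e^{-|w|^2/2\hbar}\frac{dw}{(2\pi\hbar)^d}.
$$
The two integrals agree because both have Wigner function
$G_\hbar*G_\hbar*W_\hbar[R]$. Differentiating $T_{sw}RT_{sw}^*$ in
$s\in[0,1]$ shows that $\|T_wRT_w^*-R\|_1\le M\sum_j|w_j|$. Hence
$\|R-S\|_1\le2dM\sqrt\hbar$, and $\sigma(R)\le d(2M+\sqrt2)\sqrt\hbar$.
\end{proof}

\section{Proof of Corollaries \ref{main2} and \ref{main2mix}}\label{proofcor}

As in \cite{GJP,GP}, we combine the semiclassical bound with
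\eqref{duhamel}. For every initial density operator, \eqref{duhamel}
implies
\begin{equation}\label{tracebound}
\|R_0(t)-R_\eps(t)\|_1\le N:=2\eps|t|\,\|U\|_\infty/\hbar.
\end{equation}
With the notation of \eqref{AB},
$$
\delta\le\min(A+B,N)\le\min(A,N)+B\le(A^2N)^{1/3}+B.
$$
Since $A^2N=2|t|\,\|U\|_\infty D(t)\eps$ and $\eps\le\eps^{1/3}$, Corollary
\ref{main2} follows.

If $\sigma(R^{in})\le K\sqrt{2d\hbar}$, then \eqref{linearmix} shows that
\eqref{AB} holds for $\delta=\dis_\infty(R_0(t),R_\eps(t))$. The deductions
of \eqref{square} and of Corollary \ref{main2} then apply unchanged.

The first inequality in \eqref{allstates} follows from \eqref{tracebound}
and Proposition \ref{propnorm}. The second follows from the first, because
$\dis\le2$ and $|t|\le(e^{\Lambda|t|}-1)/\Lambda$. \qed

\section{Proof of Proposition \ref{propnorm}}\label{proofprop}

The first inequality is an operator form of the Sobolev bound
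$\|g\|_{L^\infty}\le\|\partial_a\partial_bg\|_{L^1}$ in the plane. Let $F$
be a test observable for $\dis$. Then $F$ is compact, and
$G:=\cD_{P_1}\cD_{x_1}F$ satisfies $\|G\|_1\le1$. Write $x=(x_1,x')$. For a
unit vector $\psi\in C_c^\infty(\bR^d)$ and $a,b\in\bR$, set
$$
\psi_{a,b}(x)=e^{ibx_1/\hbar}\psi(x_1+a,x'),\qquad
g(a,b)=(\psi_{a,b},F\psi_{a,b}).
$$
We have $\partial_b\psi_{a,b}=\frac i\hbar x_1\psi_{a,b}$ and
$\partial_a\psi_{a,b}=\frac i\hbar(P_1-b)\psi_{a,b}$, so that
$\partial_a\partial_bg=(\psi_{a,b},G\psi_{a,b})$.

The vectors $\psi_{n,0}$, $\psi_{0,n}$ and $\psi_{n,n}$ tend weakly to $0$
as $n\to\infty$. Since $F$ is compact, the corresponding values of $g$ tend
to $0$. Integrating $\partial_a\partial_bg$ over $[0,n]^2$ and letting
$n\to\infty$ gives
$$
|(\psi,F\psi)|\le\iint_{\bR^2}|(\psi_{a,b},G\psi_{a,b})|\,da\,db.
$$
For any unit vector $u\in\fH$, Plancherel's theorem in $b$ and the
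Cauchy--Schwarz inequality in $x'$ give
$$
\iint|(u,\psi_{a,b})|^2da\,db
=2\pi\hbar\iint\Big|\int\overline{u(x_1,x')}\psi(x_1+a,x')dx'\Big|^2dx_1\,da
\le2\pi\hbar.
$$
(For $d=1$ there is no integral in $x'$.) Insert the singular value
decomposition $G=\sum_ks_k|u_k\rangle\langle v_k|$, where $\sum_ks_k\le1$,
and apply the Cauchy--Schwarz inequality in $(a,b)$ to each term. This
yields $|(\psi,F\psi)|\le2\pi\hbar$, which extends by density to all unit
vectors $\psi$. Diagonalizing $R-S$, we conclude that
$|\Tr(F(R-S))|\le2\pi\hbar\|R-S\|_1$.

For the second inequality, assume $z\ne z'$ and take $F=e^{i\xi\cdot Z}$
with $\xi=(z-z')/|z-z'|$. This operator is unitary, with
$\cD_{x_j}F=i\xi_{d+j}F$ and $\cD_{P_j}F=-i\xi_jF$, so it is a test
observable for $\dis_\infty$. A Gaussian integral gives
$(\varphi_z,F\varphi_z)=e^{i\xi\cdot z-\hbar/4}$. Therefore
$$
\dis_\infty(\varphi_z,\varphi_{z'})\ge
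e^{-\hbar/4}\big|e^{i|z-z'|}-1\big|
=2e^{-\hbar/4}\Big|\sin\frac{|z-z'|}2\Big|,
$$
which completes the proof. \qed

\end{document}
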